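\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mul}{\mathrm{mul}}

\begin{document}

\title{Bitwist 3-manifolds as twisted doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bitwist construction of Cannon, Floyd and Parry produces a closed
3-manifold from any orientation-reversing face-pairing on a 3-ball and
any choice of nonzero integer multipliers for its edge cycles. They
proved that every closed connected orientable 3-manifold arises in
this way.

We give a short proof of their theorem, in which all multipliers are
$\pm1$. It rests on the observation that the curves in Lickorish's
generating set for the mapping class group are all symmetric in one
plane.
\end{abstract}

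\maketitle

\section{Introduction}\label{sec:intro}

Gluing the faces of a polyhedral 3-ball in pairs seldom produces a
manifold, because the links of the vertices need not be spheres. The
twisted face-pairings of Cannon, Floyd and Parry
\cite{introtfp,twist,heegaard} get around this. One starts with any
orientation-reversing face-pairing, subdivides the edges according to
positive integers called multipliers, and shifts every gluing map by
one notch. The new quotient is always a closed 3-manifold. In
\cite{bitwist} the same authors admitted multipliers of either sign
and called the quotients bitwist manifolds. Their main result
\cite[Theorem~6.2]{bitwist} is that every closed connected orientable
3-manifold is a bitwist manifold.

Their proof, the only earlier one that we know of, has three stages.
A bitwist manifold is first described by surgery on a ``corridor
complex link'', using the machinery of \cite{heegaard}. Next, Kirby
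calculus, continued fractions and a family of face-pairings for lens
spaces are used to adjust the framings of such links. Finally an
arbitrary surgery diagram is converted into a corridor complex link by
means of pure braids, with a separate argument for connected sums.

In this paper we give a proof which bypasses all three stages. By a
twisted double we mean two copies of a handlebody glued by a product
of Dehn twists along \emph{pairwise disjoint} curves. We begin with a
small example in Section~\ref{sec:example} and with the definitions in
Section~\ref{sec:const}. In Section~\ref{sec:doubles} we check
directly that the bitwist manifolds are exactly the twisted doubles.
In Section~\ref{sec:realizing} we show that every closed connected
orientable 3-manifold $M$ is a twisted double, for the following
reason. Lickorish's generating curves on the standard Heegaard surface
of $S^3$ are all invariant under reflection in one plane. Stacking
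them on parallel surfaces gives a symmetric link on which $\pm1$
surgery yields $M$. The plane cuts the exterior of this link into two
copies of a handlebody. It meets some boundary tori in meridians and
others in longitudes, but the pair of slopes $\pm1$ is unchanged when
meridian and longitude are exchanged. So in both cases the surgery
amounts to one Dehn twist in the gluing of the two handlebodies, and
no framing ever has to be adjusted.

Several ingredients are old. The dictionary between face-pairings and
Heegaard diagrams in Section~\ref{sec:const} is classical
\cite[Chapter~IX]{ST}. It is developed for the present setting in
\cite{heegaard} and \cite[Section~3]{twobridge}, and it is used at the
end of the proof in \cite{bitwist}. Theorem~\ref{thm:double} is in
substance \cite[Theorems~3.1 and~4.2]{bitwist}; we give a direct
proof, so that only definitions are taken from these papers.
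Lemma~\ref{lem:filling} and the idea of stacking twists are
Lickorish's \cite{L62}. Symmetric surgery descriptions have also
appeared before. From the chainmail presentations of 3-manifolds
(see Polyak \cite{Polyak}), Agol \cite[Section~2.3]{Agol} deduces that
every closed orientable 3-manifold is surgery on a flat fully
augmented link, and such links are symmetric in a plane. Costantino
and Thurston \cite{CT} obtain all these manifolds by filling link
complements which are built by doubling. What we have not found in the
literature is the use of the symmetry of Lickorish's link to prove
Theorem~\ref{thm:alldoubles}.

We work in the piecewise linear category. Beyond elementary topology
we quote two results: the existence of Heegaard splittings, and
Lickorish's theorem on generators, stated below as
Theorem~\ref{thm:lickorish}.

\section{A small example}\label{sec:example}

The following example shows the objects which occur in the proof. It
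is not used later. Let $P$ be a ball whose equator consists of two
edges and whose faces are the two hemispheres. Let $\epsilon$ pair the
hemispheres by reflection, and give the two edges the multipliers $1$
and $-1$. The bitwist construction adds one dangling edge, called a
sticker, to each face. In cyclic order the northern face then has
sides $a,b,p_1,p_2$, where $a$ and $b$ lie on the positive and
negative edges and $p_1,p_2$ are the two sides of the sticker. The
southern face likewise has sides $a',b',q_1,q_2$. The new face-pairing
is
\[
\delta\colon\begin{pmatrix} a&b&p_1&p_2\\ q_2&q_1&b'&a'\end{pmatrix}.
\]

Now go back to $P$ and glue only a small disk in the northern face to
its mirror image. The result is a solid torus $H$, and arcs crossing
the two edges close up to give two parallel longitudes of $H$. By
Theorem~\ref{thm:double}, the quotient by $\delta$ consists of two
copies of $H$ glued by opposite Dehn twists along these longitudes.
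The twists cancel, so the quotient is $S^2\times S^1$.

The same picture comes from the Hopf link. Put one component in a
horizontal plane, and make the other vertical and symmetric in that
plane. The part of the link exterior above the plane is a solid torus,
and it meets the two boundary tori in parallel longitudinal annuli. We
will see that $\pm1$ surgery on the components reglues the upper and
lower halves by Dehn twists in these annuli.

\section{Face-pairings and the bitwist construction}\label{sec:const}

We first recall the definitions of \cite[Section~3]{bitwist}. A
\textbf{faceted 3-ball} $P$ is an oriented 3-ball with a CW structure
on its boundary having at least one edge. Faces need not be regular,
so we distinguish between an edge and its two \textbf{sides}, which
may belong to the same face. The orientation puts the sides of each
face in a cyclic order, with a \textbf{corner} between each side and
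the next. A \textbf{face-pairing} $\epsilon$ pairs each face $f$ with
a different face $f^{-1}$ and matches the sides of $f$ with those of
$f^{-1}$, reversing the cyclic order. Thus all our face-pairings
reverse orientation. The quotient $P/\epsilon$ is formed by gluing
paired faces accordingly, linearly on each side. The resulting
equivalence classes of edges are the \textbf{edge cycles}, and the
\textbf{length} of a cycle is its number of edges.

A \textbf{multiplier function} $\mul$ assigns a nonzero integer to
each edge cycle. Edges and their sides are called \textbf{positive} or
\textbf{negative} according to the sign of this integer. From these
data one makes a new faceted 3-ball $Q$. Each edge in a cycle of
length $\ell$ and multiplier $m$ is divided into $\ell|m|$ subedges,
whose sides we call \textbf{subsides}. Then, at every corner where a
negative side is followed by a positive side, one adds a
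\textbf{sticker}: an edge running from the corner to a new vertex
inside the face. The sides of a face of $Q$ are therefore its subsides
together with two sides for each of its stickers.

The pairing $\epsilon$ takes each subside $s$ of $f$ to a subside
$\epsilon(s)$ of $f^{-1}$. The \textbf{bitwisted face-pairing}
$\delta$ on $Q$ matches $s$ with
\begin{equation}\label{eq:delta}
\delta(s)=
\begin{cases}
\text{the side of $f^{-1}$ in $Q$ just before $\epsilon(s)$}
   &\text{if $s$ is positive,}\\
\text{the side of $f^{-1}$ in $Q$ just after $\epsilon(s)$}
   &\text{if $s$ is negative.}
\end{cases}
\end{equation}
The matching of the sides of the stickers is then forced by the cyclic
order. (In \cite{bitwist} a shift by one side is expressed as a shift
by two triangles of the barycentric subdivision.) The quotient
$M(P,\epsilon,\mul)=Q/\delta$ is a \textbf{bitwist manifold}. The
proof of Theorem~\ref{thm:double} will confirm that
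\eqref{eq:delta} defines a face-pairing and that $Q/\delta$ is a
manifold.

We next describe face-pairings by means of curves. Let $H$ be an
oriented handlebody of positive genus. Let $D$ be a \textbf{disk
system} for $H$, that is, a union of disjoint meridian disks which cut
$H$ into a ball $B$, and put $\alpha=\partial D$. Each disk of $D$
leaves two copies in $\partial B$, which we call \textbf{spots}. A
\textbf{curve system} is a nonempty union $\gamma$ of finitely many
disjoint simple closed curves in $\partial H$; parallel and
inessential curves are allowed. If $\gamma$ is transverse to $\alpha$,
let $G(\gamma)\subseteq\partial B$ be the union of the spots and the
pieces into which $\gamma$ is cut. We say that $\gamma$ \textbf{fills}
if it is transverse to $\alpha$ and $G(\gamma)$ is connected.

Suppose that $\gamma$ fills. Then $G(\gamma)$ is a connected graph in
the sphere $\partial B$, with the spots as vertices. Its dual makes
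$B$ a faceted 3-ball $P(\gamma)$, with one face around each spot and
one edge across each arc. The sides of a face correspond, in cyclic
order, to the ends of arcs on its spot. Regluing the spots matches
these ends, and so defines a face-pairing $\epsilon(\gamma)$. Its edge
cycles correspond to the components of $\gamma$, and the length of a
cycle is the number of points in which the component meets $\alpha$.

Every pair $(P,\epsilon)$ arises in this way. Indeed, gluing a small
disk in each face of $P$ to the corresponding disk in the paired face
gives a handlebody, and the arcs dual to the edges of $P$ close up to
give $\gamma$.

\begin{lemma}\label{lem:heegaard}
Let $H\cup H'$ be a Heegaard splitting of a closed 3-manifold $M$.
Suppose that $\gamma$ fills and is the boundary of a disk system for
$H'$. Then $P(\gamma)/\epsilon(\gamma)$ is homeomorphic to $M$ and has
just one vertex.
\end{lemma}

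\begin{proof}
Cut from $P(\gamma)$ a small cone about each vertex, and then a thin
prism along what is left of each edge, compatibly with the
face-pairing. What remains is a ball which meets each face in a disk,
and its image in the quotient is a copy of $H$. The prisms of one edge
cycle fit together to form a 2-handle, attached to $H$ along the
corresponding component of $\gamma$. Let $W$ be the union of $H$ and
these 2-handles. The small cones fit together to form one cone for
each vertex of the quotient, and the bases of these cones are the
components of $\partial W$. By hypothesis $W$ is homeomorphic to $M$
minus an open ball. Hence there is just one cone, it is a ball, and
the quotient is $M$.
\end{proof}

\begin{lemma}\label{lem:fill}
For every curve system $\beta$ in $\partial H$, the disk system $D$
can be chosen so that $\beta$ fills.
\end{lemma}

\begin{proof}
Start with any $D$ such that $\alpha$ is transverse to $\beta$. We may
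move $\alpha$ by isotopies of $\partial H$, since these extend over
$H$. If a component of $\alpha$ misses $\beta$, push a finger of it
through the connected surface $\partial H\setminus\alpha$ until it
crosses $\beta$. In this way we arrange that every spot meets a piece
of $\beta$.

Now choose an embedded arc in $\partial B$ which starts on one spot
$X$, is otherwise disjoint from the spots, is transverse to $\beta$,
and crosses every piece of $\beta$. Push a finger of $\alpha$ along
this arc. The finger becomes part of $X$, so each old piece of $\beta$
is cut into arcs which end on $X$. Every spot still meets one of these
arcs. The only other arcs are the short ones cut off by the finger,
and they end on the spot paired with $X$. So $G(\beta)$ is connected.
\end{proof}

\section{Bitwist manifolds as twisted doubles}\label{sec:doubles}

Let $\beta=\beta_1\cup\dots\cup\beta_r$ be a curve system in
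$\partial H$, let $t_j$ be the left Dehn twist along $\beta_j$, and
let $m_1,\dots,m_r$ be nonzero integers. Put
$\tau=t_1^{m_1}\cdots t_r^{m_r}$. The \textbf{twisted double}
$H\cup_\tau H$ with \textbf{exponents} $m_j$ is obtained from two
copies of $H$ by gluing each boundary point $x$ of the second copy to
the point $\tau(x)$ of the first.

\begin{thm}\label{thm:double}
Suppose that $\beta$ fills. Let $P=P(\beta)$ and
$\epsilon=\epsilon(\beta)$, and let $\mul$ assign $m_j$ to the edge
cycle of $\beta_j$. Then $M(P,\epsilon,\mul)$ is homeomorphic to
$H\cup_\tau H$ and has just one vertex.
\end{thm}

\begin{proof}
The curves $\tau(\alpha)$ bound a disk system in the second copy of
$H$. By Lemma~\ref{lem:heegaard}, it is enough to isotope
$\tau(\alpha)$ to a curve system $\gamma$ which fills and for which
$(P(\gamma),\epsilon(\gamma))$ is isomorphic to $(Q,\delta)$.

We first draw $\tau(\alpha)$. Choose disjoint thin annuli about the
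components of $\beta$. If a component meets $\alpha$ in $\ell$ points
and has exponent $m$, give its annulus oriented coordinates
$(x,y)\in(\bR/\ell\bZ)\times[0,1]$ in which $\alpha$ is the set where
$x$ is an integer. We may assume that
\[
\tau(x,y)=(x-m\ell y,\,y)
\]
on this annulus, and that $\tau$ is the identity outside the annuli.
The curves $\alpha$ cut the annulus into $\ell$ rectangles, one for
each edge $e$ in the edge cycle. Cut the rectangle of $e$ into
$\ell|m|$ horizontal strips of equal height, one for each subedge of
$e$. By the formula, the part of $\tau(\alpha)$ in the annulus consists
of one diagonal from each strip, as in Figure~\ref{fig:strips}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \k in {0,1,2}{
  \draw[gray] (0,0.6*\k) rectangle (2,0.6*\k+0.6);
  \draw[very thick] (2,0.6*\k) -- (0,0.6*\k+0.6);
  \draw[gray] (5,0.6*\k) rectangle (7,0.6*\k+0.6);
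  \draw[very thick] (5,0.6*\k) -- (7,0.6*\k+0.6);}
\foreach \u in {0,5}{
  \draw[->] (\u-0.25,0.4) -- (\u-0.25,1.4);
  \draw[->] (\u+2.25,1.4) -- (\u+2.25,0.4);}
\node at (1,-0.4) {$m>0$};
\node at (6,-0.4) {$m<0$};
\end{tikzpicture}
\caption{The curves $\tau(\alpha)$ in one rectangle when $\ell|m|=3$.
The arrows show the boundary orientations of the adjacent spots.}
\label{fig:strips}
\end{figure}

Now view the strips in $\partial B$. The left and right borders of a
strip correspond to the two sides of its subedge. So each subside $s$
of a face $f$ gives an interval $I_s$ in the boundary of the spot of
$f$, and regluing identifies $I_s$ with $I_{\epsilon(s)}$, reversing
direction. The boundary orientation of the spots runs up the left
borders and down the right borders. Therefore:
\begin{itemize}
\item[$(*)$] The diagonal of the strip bordered by $I_s$ ends at the
terminal point of $I_s$ if $s$ is positive, and at the initial point
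of $I_s$ if $s$ is negative.
\end{itemize}
The rest of the boundary of the spot consists of one arc for each
corner of $f$ in $P$. We call these arcs \textbf{gaps}. The curves
$\tau(\alpha)$ run along the gaps, and elsewhere they are transverse
to $\alpha$.

We next remove these overlaps. Consider the gap at a corner of $f$
where a side $\sigma$ is followed by a side $\sigma'$. One diagonal
arrives at each end of the gap, either from the $f$ side of $\alpha$
or from the $f^{-1}$ side. By $(*)$, the first arrives from the $f$
side exactly when $\sigma$ is positive, and the second arrives from
the $f$ side exactly when $\sigma'$ is negative. There are three
cases.
\begin{enumerate}
\item If $\sigma$ and $\sigma'$ have the same sign, the diagonals
arrive from opposite sides. We tilt $\tau(\alpha)$ so that it crosses
the gap once.
\item If $\sigma$ is negative and $\sigma'$ is positive, both
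diagonals arrive from the $f^{-1}$ side. We push the arc of
$\tau(\alpha)$ between them slightly to the $f$ side, keeping its
ends fixed. It becomes a small loop at the spot of $f$.
\item If $\sigma$ is positive and $\sigma'$ is negative, then the
matching corner of $f^{-1}$ falls under case (2), and the gap is
treated there.
\end{enumerate}
Let $\gamma$ be the resulting curve system. The graph $G(\gamma)$ is
obtained from $G(\beta)$ by replacing each arc with $\ell|m|$ parallel
arcs and adding an empty loop at each corner which receives a sticker.
In particular it is connected. Dually, these operations subdivide the
edges and add the stickers. So $P(\gamma)=Q$.

It remains to identify the face-pairing. Let $s$ be a positive
subside. By $(*)$, the arcs dual to $s$ and to $\epsilon(s)$ reach
$\alpha$ at the initial and the terminal point of $I_{\epsilon(s)}$
respectively, or in the adjoining gaps if they were tilted. No other
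point of $\gamma\cap\alpha$ lies between these two. Hence
$\epsilon(\gamma)$ matches $s$ with the side just before
$\epsilon(s)$. If $s$ is negative, the two endpoints exchange roles,
and $s$ is matched with the side just after $\epsilon(s)$. This is the
rule \eqref{eq:delta}, so $\epsilon(\gamma)=\delta$.

This proves Theorem~\ref{thm:double}.
\end{proof}

\begin{cor}\label{cor:double}
The bitwist manifolds are exactly the twisted doubles, with
multipliers corresponding to exponents.
\end{cor}

\begin{proof}
Every face-pairing comes from a curve system which fills, and by
Lemma~\ref{lem:fill} every curve system fills for a suitable disk
system. Now apply Theorem~\ref{thm:double}.
\end{proof}

\section{Realizing 3-manifolds as twisted doubles}\label{sec:realizing}

In this section we prove the main theorem. We begin with the relation
between Dehn twists and Dehn fillings, which we will use once in each
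direction.

Let $\Sigma$ be a closed two-sided surface in a 3-manifold, and let
$A\subseteq\Sigma$ be an annulus with core $c$. Slit the manifold open
along the interior of $A$. This creates a boundary torus made of two
copies of $A$. Its first homology has a basis $c,d$, where $d$ is the
union of the two copies of an arc spanning $A$. Equivalently, we have
removed an open tubular neighborhood of $c$; then $d$ is the meridian
and $c$ is the longitude determined by $\Sigma$.

\begin{lemma}\label{lem:filling}
Cutting along $\Sigma$ and regluing by the left or the right Dehn
twist in $A$ gives, in some order, the Dehn fillings of this torus
along $d+c$ and $d-c$.
\end{lemma}

\begin{proof}
Gluing the two copies of $A$ by a twist $t$ has the same effect as
inserting $A\times[0,1]$ between them, attached by the identity at one
end and by $t$ at the other, with each segment $\{p\}\times[0,1]$ for
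$p\in\partial A$ collapsed. The inserted piece is a solid torus. If
$a$ spans $A$, then $a\times[0,1]$ is a meridian disk. Its boundary is
$a$ in one copy of $A$ together with $t(a)$ in the other. This curve
represents $d\pm c$, and the sign changes with the direction of $t$.
\end{proof}

The argument is local, so it applies to several disjoint annuli at
once.

Let $F\subseteq\bR^2$ be a disk with $g\ge1$ holes arranged in a row.
Take $2g-1$ disjoint straight arcs in $F$, one from each hole to the
outer boundary and one from each hole but the last to the next hole.
The surface $\Sigma=\partial(F\times[-1,1])$ is a Heegaard surface of
genus $g$ in $S^3=\bR^3\cup\{\infty\}$. It contains $g$
\textbf{horizontal curves} $C\times\{0\}$, where $C$ is the boundary
of a hole, and $2g-1$ \textbf{vertical curves}
$\partial(a\times[-1,1])$, where $a$ is one of the arcs.

\begin{thm}[Lickorish \cite{L64}; see also {\cite[Section~4.4]{FM}}]
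\label{thm:lickorish}
Every orientation-preserving homeomorphism of $\Sigma$ is isotopic to
a product of left and right Dehn twists along these $3g-1$ curves.
\end{thm}

\begin{thm}\label{thm:alldoubles}
Every closed connected orientable 3-manifold $M$ is a twisted double
with all exponents $\pm1$.
\end{thm}

\begin{proof}
The manifold $M$ has a Heegaard splitting of some genus $g\ge1$. So it
is obtained by cutting $S^3$ along $\Sigma$ and regluing by an
orientation-preserving homeomorphism. By Theorem~\ref{thm:lickorish}
we may take this homeomorphism to be $h_n\cdots h_1$, where each $h_k$
is a left or right twist along a horizontal or vertical curve. After
inserting a cancelling pair of twists if necessary, at least one of
these curves is vertical.

We first construct a symmetric link. Let
$F=F_1\subseteq F_2\subseteq\dots\subseteq F_n$ be planar surfaces,
each obtained from the one before by adding a thin collar. The
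surfaces $\Sigma_k=\partial(F_k\times[-k,k])$ are disjoint parallel
copies of $\Sigma$, and $M$ is obtained by cutting along every
$\Sigma_k$ and regluing there by $h_k$. Let $K_k\subseteq\Sigma_k$ be
the curve of $h_k$. If it is horizontal, it lies in the plane $z=0$.
If it is vertical, it has the form $\partial(a_k\times[-k,k])$ for an
arc $a_k\subseteq F_k$. Using parallel copies of the $2g-1$ arcs, we
make the arcs $a_k$ pairwise disjoint.

The reflection $\rho(x,y,z)=(x,y,-z)$ preserves every $\Sigma_k$ and
every $K_k$. Remove from $S^3$ disjoint thin $\rho$-invariant open
tubular neighborhoods of the $K_k$, and call the result $E$. On the
boundary torus $T_k$ about $K_k$, let $\mu_k$ be the meridian and let
$\lambda_k$ be the longitude determined by $\Sigma_k$. By
Lemma~\ref{lem:filling}, $M$ is obtained from $E$ by filling each
$T_k$ along one of the slopes $\mu_k\pm\lambda_k$.

We now cut $E$ along the plane. Let $H$ be the part of $E$ in the
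ball $\{z\ge0\}\cup\{\infty\}$. A vertical $K_k$ meets this ball in an
arc, which is parallel into the boundary across the disk
$a_k\times[0,k]$. These disks are pairwise disjoint, so drilling out
the arcs leaves a handlebody of positive genus. The horizontal $K_k$
lie in the boundary of that handlebody, and removing their
neighborhoods does not change its topological type. Thus $H$ is a
handlebody. Each $T_k$ meets $H$ in an annulus
$A_k\subseteq\partial H$, and $E=H\cup\rho(H)$ is the double of $H$
slit open along the disjoint annuli $A_k$.

Let $c_k$ be the core of $A_k$, and let $d_k$ be the union of an arc
spanning $A_k$ and its mirror image. On $H_1(T_k)$ the reflection
$\rho$ fixes $c_k$ and negates $d_k$. So $\pm c_k$ and $\pm d_k$ are
the only primitive classes which it preserves up to sign. It also
preserves $\mu_k$ and $\lambda_k$ up to sign, since it preserves $K_k$
and $\Sigma_k$. Hence
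\[
\{\pm\mu_k,\pm\lambda_k\}=\{\pm c_k,\pm d_k\},
\]
and the filling slope on $T_k$ is one of $d_k\pm c_k$. We apply
Lemma~\ref{lem:filling} again, this time to the surface $\partial H$
in the double of $H$. It shows that $M$ is homeomorphic to
$H\cup_\tau H$, where $\tau$ is the product of one left or right Dehn
twist along each of the disjoint curves $c_1,\dots,c_n$.

This proves Theorem~\ref{thm:alldoubles}.
\end{proof}

\begin{thm}\label{thm:main}
Every closed connected orientable 3-manifold is homeomorphic to a
bitwist manifold $M(P,\epsilon,\mul)$. Moreover, $\mul$ can be chosen
to take only the values $1$ and $-1$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:alldoubles} with Corollary~\ref{cor:double}.
\end{proof}

\end{document}
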